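# Polynomial Kernels for the Traveling Salesman Problem Stop at Combs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Traveling Salesman Problem (TSP) asks for a cheapest closed walk through all vertices of an edge-weighted undirected graph, where vertices and edges may be repeated. Blažej et al. [ESA 2022] gave a polynomial kernel for TSP parameterized by the distance to components of constant size. They left open whether one exists for the feedback vertex set number.

We answer this question and find the exact limit of kernelization among minor-closed classes. We show that TSP has a polynomial kernel parameterized by the distance to any class of bounded elimination distance to paths. This covers disjoint paths, disjoint cycles and constant treedepth.

In contrast, unless NP ⊆ coNP/poly, there is no polynomial kernel for the distance to disjoint *combs*, and hence none for the feedback vertex set number. Combs are the only obstacle: a minor-closed class that excludes some comb admits a polynomial kernel.

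## 1 Introduction

We study preprocessing for the graphical form of the Traveling Salesman Problem (TSP). The input is an undirected graph with integer edge weights and a budget. The task is to decide whether some closed walk within the budget visits every vertex at least once. A *polynomial kernel* is a polynomial-time algorithm that returns an equivalent instance of size polynomial in a chosen parameter. Our parameter is the *distance to a class* $\mathcal G$, that is, the size of a set $X$ (a *modulator*) such that every component of $G-X$ belongs to $\mathcal G$.

Let us recall what is known. TSP is FPT with respect to (w.r.t.) treewidth [13], but is unlikely to have a polynomial kernel even w.r.t. vertex integrity [1]. The lower bound of Bodlaender et al. [3] for Hamiltonian Cycle rules out polynomial kernels w.r.t. distance to outerplanar graphs. Blažej et al. [1] obtained polynomial kernels w.r.t. the vertex cover number, the feedback edge number, and the distance to components of constant size.

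Forests lie between these results. In [1], the feedback vertex set number is marked as open for TSP and for its generalizations Subset TSP and Waypoint Routing. The distance to disjoint cycles is marked as open for TSP. To our knowledge, these cases have remained open.

**Our Contribution.** We settle them and classify all minor-closed classes.

The *elimination distance to paths* $\operatorname{ed}(H)$ is defined as follows (cf. [6]). If $H$ is a path, it is $0$. If $H$ is disconnected, it is the maximum over the components. Otherwise it is $1+\min_v\operatorname{ed}(H-v)$. It is at most the treedepth, and it equals $1$ for cycles.

**Theorem 1.** *For every fixed $d$, TSP has a polynomial kernel w.r.t. the size of a given set $X$ with $\operatorname{ed}(G-X)\le d$.*

A *comb* is a path with one pendant leaf attached to each vertex. We complement Theorem 1 with a lower bound.

**Theorem 2.** *TSP is WK[1]-hard w.r.t. distance to combs, even if all weights are 1. It has no polynomial kernel for this parameter unless* NP ⊆ coNP/poly.

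Combs are trees, so Theorem 2 answers the feedback vertex set question negatively for all three problems of [1]. The two theorems leave no gap.

**Theorem 3.** *Assume* NP ⊄ coNP/poly *and let $\mathcal G$ be a minor-closed class. Then TSP has a polynomial kernel w.r.t. distance to $\mathcal G$ if and only if some comb does not belong to $\mathcal G$.*

| Components of $G-X$ | Polynomial kernel | Reference |
|---|---|---|
| constant size | yes | [1] |
| paths, cycles, constant treedepth | yes | Theorem 1 |
| any graphs excluding a fixed comb as a minor | yes | Theorem 3 |
| combs, trees | no | Theorem 2 |
| outerplanar graphs | no | [3] |

Our starting point is the treatment of directed tours by Blažej, Feldmann, Fioravantes, Rzążewski and Suchý [2]. They cut a tour at the modulator into segments and separate two demands on these segments. The degrees must balance on the modulator, which is a counting condition. The modulator must also be connected, which a small skeleton certifies. Along long induced paths, they replace the tour by a few local choices.

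Their algorithms guess the skeleton, which a kernel cannot do. We prove instead that the work of repairing parity and connectivity can be moved to a few places selected in advance. This fails for combs, where a single parity change reconnects arbitrarily many segments.

**Further Related Work.** The notions of natural behavior and impact, and the marking of cheapest components, come from [1], where components have constant size. The new ingredient for unbounded components is the exchange in Claim 6. Reducing the number of components and then moving their roots into the modulator is the strategy of Bougeret and Sau [5]. Claim 9 is a linear dependency in the matchings connectivity matrix over $\mathbb F_2$, whose rank was determined by Cygan et al. [7]. Gadgets with two traversal modes, as in Section 5, are common in reductions for Hamiltonicity and also appear in [2].

Classifications over minor-closed classes are known for Vertex Cover [4] and Feedback Vertex Set [8]. Many-visits TSP has a polynomial kernel w.r.t. the vertex cover number [12].

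## 2 Notations, Preliminaries, and Basic Observations

> **TSP w.r.t. distance to $\mathcal G$**
>
> *Input:* A connected graph $G$, weights $w\colon E(G)\to\mathbb N$, a budget $b$, and a modulator $X$ to $\mathcal G$. The parameter is $k=|X|$.
>
> *Question:* Is there a closed walk of weight at most $b$ that visits every vertex?

By Euler's theorem we may look for a *tour*: a connected multigraph on $V(G)$, made of copies of edges of $G$, in which all degrees are even. We use three known results.

- **(F1)** An optimal tour of a graph of treewidth $t$ can be found in $2^{O(t)}$ times polynomial time [13].
- **(F2)** Given $w\in\mathbb Q^N$, one can compute in polynomial time a vector $\bar w\in\mathbb Z^N$ with $N^{O(1)}$ bits such that $w\cdot z$ and $\bar w\cdot z$ have the same sign for all $z\in\{-1,0,1\}^N$ [10].
- **(F3)** Set Cover parameterized by the size of the universe is WK[1]-hard [11], and has no polynomial compression unless NP ⊆ coNP/poly [9].

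We also use that among any $r+1$ vectors of $\mathbb F_2^r$, some nonempty subfamily sums to zero.

**Pieces.** Fix $d$ and let $\operatorname{ed}(G-X)\le d$. The treewidth of $G$ is at most $k+d+1$, so by (F1) we may assume $k\ge2$. By trying all choices in the definition of $\operatorname{ed}$, we find the following hierarchy in polynomial time.

The components of $G-X$ are the *pieces* of level $0$. A piece that is a path is called a *bare path*. Any other piece $D$ has a *root* $u$, and the components of $D-u$ are its *children*, one level deeper. All levels are at most $d$. Let $A(D)$ be the set of roots of the proper ancestors of $D$, and let $Y(D)=X\cup A(D)$.

We *complete* the instance as follows. Join each vertex of $X$ to all other vertices, and join each root to all other vertices of its piece. Give every edge the distance between its ends as its weight. This changes neither the optimum nor the hierarchy. For each bare path $P$, the set $Y(P)$ is now a clique, and each of its vertices is adjacent to all of $P$.

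**Sites.** Every edge with no end on a bare path is a *site*, whose *states* are $0$, $1$ or $2$ copies of that edge. A bare path $P=p_1\dots p_m$ has $m+1$ further sites.

- The *middle site* between $p_i$ and $p_{i+1}$ is either *closed* or *cut*. If closed, it consists of the edge $p_ip_{i+1}$. If cut, it has a *letter* $(y,z)\in Y(P)^2$ and consists of the edges $p_iy$ and $p_{i+1}z$.
- The two *end sites* consist of one edge from $p_1$, respectively $p_m$, to $Y(P)$. They always count as cut.

The sites *of* a vertex or a piece are those that can contain an edge incident with it. A *selection* is a multigraph formed by choosing a state for every site. In a selection, every vertex of a bare path has degree $2$. The subpath between two consecutive cut sites, together with its two edges to $Y(P)$, is a *segment*. A tour that is a selection is *normal*.

**Lemma 4.** *Every tour can be made normal in polynomial time without increasing its weight.*

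*Proof.* We apply two operations exhaustively. If an edge has at least three copies, delete two. If a vertex $p$ of a bare path $P$ has degree at least $4$ and an edge to $y\in Y(P)$, take an Euler tour and its visit $y,p,z$ containing that edge. Replace this visit by the edge $yz$, or by nothing if $y=z$. Both operations preserve tours, remove edges, and do not increase the weight.

Suppose some edge of $P$ is still doubled, and let $Q$ be a maximal subpath of doubled edges. No vertex of $Q$ has an edge to $Y(P)$, as its degree would be at least $4$. By parity, no edge of $P$ leaves $Q$ either. This contradicts connectivity.

So the edges of $P$ are used at most once and all its vertices have degree $2$. Each vertex therefore has one edge to $Y(P)$ for each side on which it has no edge of $P$. This describes a selection. ∎

**Behaviors.** A *behavior* of a component $C$ of $G-X$ is a choice of states for its sites in which every vertex of $C$ has even degree and is connected to $X$. We fix a cheapest one, the *natural behavior* $\nu_C$. It is found by applying (F1) and the procedure of Lemma 4 to $G[C\cup X]$ with $X$ contracted to one vertex. If $C$ is a bare path, we simply take a cheapest state at each site.

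A site of $C$ *deviates* if its state differs from that in $\nu_C$, and $C$ deviates if one of its sites does. To *reset* a site is to give it its natural state. The *parity change* of a set of sites is the vector over $\mathbb F_2$ marking the vertices whose degree changes parity when these sites are reset. The *excess* of a behavior is its weight minus $w(\nu_C)$.

## 3 TSP Reduces to Polynomially Many Components

This section provides the main step towards Theorem 1.

**Lemma 5.** *Fix $d$. Given a completed instance, we can in polynomial time delete components of $G-X$ and decrease the budget so that the instance stays equivalent and only $k^{O_d(1)}$ components remain.*

*Proof.* Let $L=(8d^2+1)(2\cdot18^d+2)$ and $h=L^{d+1}$. A behavior is *small* if at most $h$ of its sites deviate. All small behaviors can be listed in polynomial time.

**Marking.** First, for each pair $x,y\in X$, mark $2k+2$ components whose natural behavior connects $x$ and $y$, or all of them if there are fewer. Call these components *primary*. Let $\rho$ be the equivalence relation on $X$ generated by the connections in the natural behaviors of all non-primary components.

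The *impact* of a small behavior $\beta$ of a non-primary component consists of

- the parity change of its sites, and
- the equivalence relation on $X$ generated by $\rho$ and the connections in $\beta$.

The first item marks at most $4h$ vertices of $X$. The second arises from $\rho$ by at most $2h$ merges. Indeed, $\nu_C$ connects each vertex of $C$ to exactly one class of $\rho$, and $\beta$ uses at most $2h$ further edges. Thus there are $k^{O(h)}$ impacts.

For each impact, rank the non-primary components by the least excess of a small behavior with this impact. Mark the first $2k+2$ of them, or all of them if fewer have such a behavior.

**A Well-Chosen Tour.** Take an optimal normal tour $S$ with the fewest deviating sites in unmarked components and, subject to this, the fewest deviating components.

At most $2k$ components deviate in $S$. To see this, fix at most $k-1$ components that connect $X$ together with the edges of $S$ inside $X$. If $k+1$ other components deviated, the parity changes of a nonempty subfamily would sum to zero. Resetting this subfamily would contradict the choice of $S$.

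Consequently, every class of $\rho$ is connected in $S$ through primary components that do not deviate.

We show that no unmarked component deviates. Suppose that $C$ does. To *export* disjoint sets of sites of $C$, called *regions*, we reset them in $S$. Then, for each region, we attach to $X$ a fresh copy of $C$ with the states of $S$ on that region and natural states elsewhere.

**Claim 6.** *There are one or two regions, each with between $1$ and $h$ deviating sites, whose export is connected and has even degrees outside $X$.*

*Proof of the claim.* Call a piece of level $j$ *heavy* if more than $L^{d+1-j}$ of its sites deviate. If $C$ is not heavy, export all its sites. Otherwise choose a heavy piece $D$ in $C$ with no heavy child. Let $A$ consist of $A(D)$ and the root of $D$, if it has one. Then $|A|\le d$.

Contract each class of $\rho$ to a vertex, and still write $X$ for the resulting set. This does not affect connectivity, since the classes are connected outside $C$. Now each component of $\nu_C$ contains exactly one vertex of $X$, and so all degrees in $\nu_C$ are even. Let $\lambda(v)$ be the vertex of $X$ in the component of $v$.

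Connected multigraphs with even degrees have no bridges. So for each $a\in A$ we can fix two edge-disjoint $a$–$\lambda(a)$ paths in $S$, and another such pair in $\nu_C$. A site is *critical* if it contains an edge of one of these paths with an end in $A$. There are at most $4d\cdot2d=8d^2$ critical sites.

We will choose regions and a set $U$ of vertices of a bare path with the following properties.

1. No region contains a critical site, and the parity change of each region vanishes on $A$.
2. A vertex outside $X\cup A\cup U$ has either all its sites in one region or none in any region.
3. In each fixed pair of paths, one path avoids $U$.

Export any of these regions. By properties 1 and 2, all degrees outside $X$ stay even.

Moreover, each $a\in A$ and all its copies remain connected to $\lambda(a)$. Take a fixed path that avoids $U$ and cut it at its vertices in $X$. By properties 1 and 2, a part with an edge in some region lies entirely in that region and has both ends in $X$. For the path in $S$, each such part survives in $C$ or in a copy, and the other parts are untouched. The path in $\nu_C$ has only one part, which starts in $A$. Hence it avoids the regions and survives in every copy.

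When checking connectivity, we may therefore identify each $a\in A$ and its copies with $\lambda(a)$.

*Case 1: $D$ is not a bare path.* Let $j$ be its level. Divide the sites of $D$ into parts: the sites of each child form one part, and each edge from the root to $Y(D)$ forms one part. A part has at most $L^{d-j}$ deviating sites, so more than $L$ parts deviate.

Choose $d+1$ deviating parts without critical sites, and a nonempty subfamily whose total parity change vanishes on $A$. Let its union be the only region, and let $U=\emptyset$. The region has at most $(d+1)L^{d-j}\le h$ deviating sites.

After the identifications, the region meets the rest of the graph only in $X$. The export is then isomorphic to $S$ together with a natural copy of $C$, so it is connected.

*Case 2: $D$ is a bare path.* More than $L$ of its sites deviate. So some interval of sites contains exactly $2\cdot18^d+2$ deviating sites and no critical site.

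Color each vertex $v$ of $D$ by the following data:

- the parity change on $A$ of the sites of $D$ to the left of $v$;
- for each fixed pair of paths, which path contains $v$, if any.

As $v$ has degree $2$, it lies on at most one path of each pair. So there are at most $2^d3^{2d}=18^d$ colors.

Consider the vertices that immediately follow the deviating sites of the interval, except the last such site. Three of them, $u_0,u_1,u_2$ from left to right, have the same color. Let $R_1$ be the set of sites between $u_0$ and $u_1$, let $R_2$ be the set between $u_1$ and $u_2$, and let $U=\{u_0,u_1,u_2\}$. Properties 1–3 hold, and each region has between $1$ and $h$ deviating sites.

Obtain $S^\circ$ from $S$, after the identifications, by splitting each $u_i$ into two *loose ends*. The end $u_i^-$ takes the edge of its left site and $u_i^+$ takes the edge of its right site. Every component of $S^\circ$ contains a positive even number of loose ends.

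Every export of $R_1$, $R_2$ or both contains an image of $S^\circ$, and its other vertices are joined to this image by natural edges. So it suffices to check how the loose ends are joined.

When the region between $u_i$ and $u_{i+1}$ is exported, $u_i^+$ and $u_{i+1}^-$ move to the copy. There, the natural segments leaving the region join them to $\lambda(u_i)$ and $\lambda(u_{i+1})$, respectively.

Suppose one of the two regions contains a naturally cut site, and export only that region. In $C$, natural edges now join $u_i^-$ to $\lambda(u_i)$ and $u_{i+1}^+$ to $\lambda(u_{i+1})$. All splits are thereby undone, and the export is connected.

Otherwise all three vertices $u_i$ lie on one natural segment. Let $x=\lambda(u_0)$. Exporting both regions joins the four *inner* ends $u_0^+,u_1^-,u_1^+,u_2^-$ to $x$, and joins $u_0^-$ to $u_2^+$. The result is connected unless the component of $u_0^-$ in $S^\circ$ contains neither $x$ nor an inner end.

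In this last case that component contains $u_2^+$, and the component of $x$ contains an inner end. By symmetry, assume that this end is $u_0^+$ or $u_1^-$. Export only $R_2$. This joins $u_1^+$ and $u_2^-$ to $x$. It also connects $u_0^+,u_0^-,u_2^+,u_1^-$ with each other, and one of these is connected to $x$. So the export is connected. ◁

**Moving the Deviation to Marked Components.** Each copy in Claim 6 carries a small behavior of $C$. Since $C$ is unmarked, $2k+2$ components were marked for its impact, and at least two of them do not deviate in $S$. For each copy choose a different such component. Delete the copy and give the chosen component a behavior with the same impact and no larger excess.

Compared with $S$, the weight has not increased and the parity changes on $X$ cancel. The result is connected, because the primary components still provide $\rho$ and the impacts agree. We have obtained an optimal normal tour with fewer deviating sites in unmarked components, a contradiction.

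**Deleting Components.** For each unmarked component $C$, consider the vector of degree parities of $\nu_C$ on $X$. By Gaussian elimination, find at most $k$ of these vectors with the same sum as all of them, and keep their components. Delete all other unmarked components and subtract the weights of their natural behaviors from the budget. If the budget becomes negative, reject.

The deleted natural behaviors together have even degrees on $X$. Adding them turns any tour of the new graph into a tour of the old one. Conversely, removing them from $S$ leaves a tour, since their connections belong to $\rho$. Only $k^{O(h)}$ components remain. ∎

## 4 TSP Has a Polynomial Kernel with Respect to Distance to Constant Elimination Distance

We now finish the positive result.

**Theorem 1 (restated).** *For every fixed $d$, TSP has a polynomial kernel w.r.t. the size of a given set $X$ with $\operatorname{ed}(G-X)\le d$.*

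*Proof.* We first reduce to the case that $G-X$ consists of paths. Then we bound the number of natural segments, and finally the number of useful sites on each of them.

**Eliminating the Roots.** Complete the instance and apply Lemma 5. Add to $X$ the root of each remaining component that is not a bare path. This lowers the depth of the hierarchy by one and increases $k$ polynomially. After $d$ rounds and one more completion, all components are bare paths.

From now on, $k$ is the size of the enlarged modulator. We view each segment as an edge on $X$. A selection is a tour exactly if its segments and its edges inside $X$ form a connected multigraph on $X$ with even degrees. Resetting a site never increases the weight, and we define the excess of a state as its weight minus that of the natural state. Let $\Delta=2k^2$.

**Claim 7.** *If more than $\Delta$ sites deviate in a normal tour, then resetting some nonempty set of them gives a tour.*

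*Proof of the claim.* Fix at most $k-1$ segments that connect $X$ together with the edges inside $X$. If $k+1$ deviating sites have no edge on these segments, reset a nonempty subset of them with zero parity change.

If $k+1$ deviating sites are closed sites of one fixed segment, again reset a nonempty subset with zero parity change. The segment is replaced by a set of segments with the same odd-degree vertices, so its two ends remain connected.

If neither case applies, at most $k+(k-1)(k+2)\le\Delta$ sites deviate. ◁

**Few Natural Segments.** Consider a middle site that is naturally cut with letter $(y,z)$. Let $xy$ and $zx'$ be the natural segments on its left and right. We call $(x,y,z,x')$ its *context*. The *type* of a state is its letter, or the word "closed".

**Reduction Rule 1.** For each context and each type, mark the $4\Delta+3$ sites with this context at which this type has the least excess, or all of them if there are fewer. Delete the path edge of every unmarked, naturally cut middle site.

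**Claim 8.** *Reduction Rule 1 preserves the optimum.*

*Proof of the claim.* Take an optimal normal tour with the fewest deviating sites among the unmarked, naturally cut middle sites. Subject to this, minimize the number of all deviating sites. By Claim 7, this number is at most $\Delta$.

Suppose an unmarked, naturally cut middle site $s$ deviates, with context $(x,y,z,x')$ and a state of type $\sigma$. Call a natural segment *intact* if none of its sites deviates. A deviating site belongs to at most two natural segments, and each of these has two cut sites. Hence three sites marked for this context and $\sigma$ have intact segments on both sides. Two of them, $s'$ and $s''$, share no segment.

Reset $s$ and put $s'$ into type $\sigma$. No degree changes and the weight does not increase. The segments at $s''$ still connect $x$ to $y$ and $z$ to $x'$, which makes up for the segments lost at $s'$.

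- If $\sigma$ is a letter $(y',z')$, the tour had segments $x_1y'$ and $z'x_2$ at $s$. It now has $x_1y$ and $zx_2$ at $s$, and $xy'$ and $z'x'$ at $s'$.
- If $\sigma$ is "closed", the tour had a segment $x_1x_2$ through $s$. It now has $x_1y$ and $zx_2$ at $s$, and $xx'$ through $s'$.

In both cases the old connections are preserved, contradicting the choice of the tour. Thus some optimal tour uses none of the deleted edges. ◁

The rule leaves the instance completed, and it does not change the natural states of the remaining middle sites. Only $k^{O(1)}$ of these are naturally cut. We apply Lemma 5 with $d=0$, after which there are $k^{O(1)}$ paths. Hence there are $k^{O(1)}$ natural segments in total.

**Exchanging Two Letters.** A natural segment may still be long, and the order of the letters placed on it affects connectivity. The following parity fact controls this effect.

**Claim 9.** *Let a multigraph have six vertices $x,x',y,z,y',z'$ of degree $1$, and let all other vertices have degree $2$. An even number of the matchings*
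$$M_0=\{xx',yz,y'z'\},\qquad M_1=\{xy,zy',z'x'\},\qquad M_2=\{xy',z'y,zx'\}$$
*complete it to a single cycle.*

*Proof of the claim.* If the multigraph already contains a cycle, none of them does. Otherwise its paths define a perfect matching $M$ on the six vertices. Then $M_i$ gives a single cycle exactly if $M\cap M_i=\emptyset$.

The three matchings partition the edges of the complete bipartite graph with sides $\{x,z,z'\}$ and $\{x',y,y'\}$. The matching $M$ has one or three edges between these sides. If it has one, it meets exactly one $M_i$. If it has three, it either equals some $M_i$ or meets all three. ◁

Given a normal tour, split each vertex of $X$ into copies of degree $2$ along an Euler tour, so that the tour becomes a single cycle. Let each letter keep its two copies when it is moved to another middle site. Any such rearrangement gives a $2$-regular multigraph, which depends only on the order of the cuts along the paths. Call the rearrangement *good* if this multigraph is a single cycle. A good rearrangement is a tour.

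For two placed letters $\ell=(y,z)$ and $\ell'=(y',z')$, let $H(\ell,\ell')$ be obtained by closing their sites and adding the edges $yz$ and $y'z'$. It does not depend on the positions of these two letters. If they are consecutive cuts, remove the three segments at them, keeping the six half-edges as pendant edges. Claim 9 then gives:

$(\ast)$ *Swapping two consecutive letters $\ell,\ell'$ changes whether a rearrangement is good if and only if $H(\ell,\ell')$ is a single cycle.*

**Few Sites on Each Segment.** For every natural segment and every letter $\ell$, we keep a *list* $O_\ell$ of its closed sites at which $\ell$ is allowed. Initially the list contains all of them. A normal tour *respects* the lists if it cuts naturally closed sites only with allowed letters. Let $c_\ell(s)$ be the excess of $\ell$ at $s$, and let $q=\Delta+1$.

**Reduction Rule 2.** Suppose a list $O_\ell$ has at least $q(qk^2+1)$ sites. Form $qk^2+1$ disjoint groups, each of $q$ consecutive members of the list. In each group $\Gamma$, let $o_\Gamma$ maximize $c_\ell$. For every letter $\ell'$, put
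$$\mu_{\ell'}(\Gamma)=c_\ell(o_\Gamma)+\min\{c_{\ell'}(f): f\in O_{\ell'}\text{ lies strictly between the first and last site of }\Gamma\},$$
where $\min\emptyset=\infty$. For every $\ell'$, *protect* $q$ groups with the smallest values of $\mu_{\ell'}$. Choose an unprotected group $\Gamma$ and remove $o_\Gamma$ from $O_\ell$.

There are $k^2$ letters, so an unprotected group exists.

**Claim 10.** *If some optimal tour respects the lists before Reduction Rule 2 is applied, then some optimal tour respects them afterwards.*

*Proof of the claim.* By Claim 7, we may take such a tour with at most $\Delta$ deviating sites. We may assume that it has $\ell$ at $o=o_\Gamma$. Some site $o'\in\Gamma$ is closed, and $c_\ell(o')\le c_\ell(o)$. If moving $\ell$ to $o'$ is good, we are done.

Otherwise, move $\ell$ past the cuts between $o$ and $o'$ one at a time. Some swap destroys goodness. Let it be with the letter $\ell'$ at site $f$. By $(\ast)$, $H(\ell,\ell')$ is a single cycle. Moreover, $\mu_{\ell'}(\Gamma)\le c_\ell(o)+c_{\ell'}(f)$.

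The $q$ groups protected for $\ell'$ span disjoint intervals. So one of them, $\Gamma'$, spans an interval in which the tour has no cut. It satisfies $\mu_{\ell'}(\Gamma')\le\mu_{\ell'}(\Gamma)$.

Move $\ell'$ to a site attaining the minimum in $\mu_{\ell'}(\Gamma')$, and move $\ell$ to the first or to the last site of $\Gamma'$. These two rearrangements differ by a swap of consecutive letters, so by $(\ast)$ one of them is good. The two letters now have total excess at most $\mu_{\ell'}(\Gamma')$. The resulting tour is therefore optimal and respects the new lists. ◁

**Encoding the Instance.** Apply Reduction Rule 2 exhaustively, so that each list has $O(k^6)$ sites. Call a site of a path *open* if it is naturally cut or appears on some list. There are $k^{O(1)}$ open sites, and some optimal normal tour keeps all other sites of the paths closed.

We record $X$, the weights of the edges inside $X$, and for each path the sequence of its open sites with the weights of their states. We subtract the weight of the remaining closed sites from the budget. The question is whether states can be chosen within the budget so that the multigraph on $X$ is connected and has even degrees.

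The weight is a linear function of $k^{O(1)}$ binary variables, one for each state. Applying (F2) to the weights and the budget reduces the whole description to $k^{O(1)}$ bits. The resulting problem is in NP and TSP is NP-hard. As in [3], a polynomial-time reduction therefore turns it into a TSP instance of size $k^{O(1)}$, whose entire vertex set we take as the modulator. ∎

## 5 WK[1]-hardness with Respect to Distance to Combs

We turn to the lower bound.

**Theorem 2 (restated).** *TSP is WK[1]-hard w.r.t. distance to combs, even if all weights are 1. It has no polynomial kernel for this parameter unless* NP ⊆ coNP/poly.

*Proof.* We reduce from Set Cover, with universe $U$, family $\mathcal T$ and solution size $c$. We may assume that $U$ and all sets are nonempty, and that every element lies in some set.

**The Construction.** Let $X=U\cup\{z\}$ for a new vertex $z$. For each $T=\{u_1,\dots,u_r\}\in\mathcal T$, create a comb with path $s_1\dots s_{2r}$ and a leaf $t_i$ at each $s_i$. Join $t_{2j-1}$ and $t_{2j}$ to $u_j$, and join $s_1$ and $s_{2r}$ to $z$. All weights are $1$ and the budget is $c+5\sum_{T\in\mathcal T}|T|$.

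A comb has two intended modes.

- The *idle* mode consists of the $r$ cycles $u_j\,t_{2j-1}\,s_{2j-1}\,s_{2j}\,t_{2j}\,u_j$. It has weight $5r$.
- The *active* mode is the cycle $z\,s_1\,t_1\,u_1\,t_2\,s_2\,s_3\,t_3\,u_2\cdots u_r\,t_{2r}\,s_{2r}\,z$. It has weight $5r+1$ and connects all of $T$ to $z$.

**Claim 11.** *Every tour has at least $5r$ edges with an end in the comb of $T$. Equality holds only in the idle mode.*

*Proof of the claim.* Let $m$ be the number of these edges. Let $m_z$ count those at $z$, and let $m_i$ count those between $t_i$ and $U$. Then
$$2m=m_z+\sum_{i=1}^{2r}\bigl(\deg s_i+\deg t_i+m_i\bigr).$$
If $m_i\ge1$, the $i$-th summand is at least $5$. If $m_i=0$, then $s_it_i$ is used at least twice and $s_i$ needs another edge. In that case $\deg s_i\ge4$ and the summand is at least $6$. Hence $m\ge5r$.

Equality forces $m_z=0$, and $m_i=1$ and $\deg s_i=\deg t_i=2$ for all $i$. Then each $s_i$ uses exactly one edge of the path. These edges form its unique perfect matching, which gives the idle mode. ◁

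**The Instances Are Equivalent.** Given a cover of size at most $c$, make its combs active and all others idle. This is a tour within the budget.

Conversely, by Claim 11 a tour within the budget has at most $c$ combs that are not idle. Suppose $u\in U$ lies in none of their sets. Then the component of $u$ in the tour consists of idle cycles through $u$ and misses $z$, which is impossible. So these sets form a cover.

Since $|X|=|U|+1$, the theorem follows from (F3). ∎

## 6 A Dichotomy with Respect to Minor-Closed Classes

It remains to show that Theorem 1 applies whenever Theorem 2 does not. A set of *teeth* of a path $P$ in a graph is a matching from inner vertices of $P$ to vertices outside $P$. Let $\varphi(H)$ be the largest number of teeth of a path in $H$. Contracting edges of the path shows that $H$ has the comb with $\varphi(H)$ leaves as a minor.

**Lemma 12.** *Every graph $H$ satisfies $\operatorname{ed}(H)=O(\varphi(H)^3+1)$.*

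*Proof.* We use induction on $\varphi=\varphi(H)$ and may assume that $H$ is connected. If $\varphi=0$, the maximum degree is at most $2$ and $\operatorname{ed}(H)\le1$. Otherwise, let $K$ be the subgraph formed by a path $P$ and $\varphi$ teeth.

**Isolating the Path.** Take a maximal matching $M$ among the edges that touch $P$ but do not belong to it. At most $\varphi+2$ edges of $M$ leave $P$. The others are chords, and each spans an interval of edges of $P$.

Chords of $M$ that span a common edge match the subpath on one side of this edge to vertices outside that subpath. So there are at most $\varphi+2$ of them. Chords of $M$ with pairwise disjoint intervals can be used as shortcuts, and each leaves a pendant edge at its left end. So there are at most $\varphi+2$ of these as well. Interval graphs are perfect, and therefore $M$ has at most $(\varphi+2)^2$ chords.

Let $Z$ consist of the ends of $M$ and the outer ends of the teeth of $K$. Then $|Z|=O(\varphi^2)$. Every component of $H-Z$ is either a subpath of $P$ or disjoint from $K$.

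**The Other Components.** We claim that each component $D$ disjoint from $K$ has $\varphi(D)<\varphi$. Otherwise $D$ contains a subgraph $K'$ formed by a path with $\varphi$ teeth. Take a shortest path in $H$ from $K$ to $K'$, starting at $u\in V(K)$. Let $v$ be $u$ if $u\in P$, and the other end of its tooth otherwise.

If $v$ is an end of $P$, follow all of $P$ to $v$. Otherwise, one side of $v$ carries at least $(\varphi-1)/2$ teeth. Follow $P$ from the end on that side to $v$, continue to $u$, and use the other edge of $P$ at $v$ as a further tooth. In both cases we reach $u$ with at least $(\varphi+1)/2$ teeth inside $K$.

Doing the same in $K'$ and joining the two paths gives $\varphi+1$ teeth, a contradiction. Since $\operatorname{ed}(H)\le|Z|+\operatorname{ed}(H-Z)$, the induction is complete. ∎

*Proof of Theorem 3.* If $\mathcal G$ contains all combs, apply Theorem 2. If it misses a comb, then $\varphi$ is bounded on $\mathcal G$, because $\mathcal G$ is minor-closed. By Lemma 12, $\operatorname{ed}$ is bounded too, and Theorem 1 applies. ∎

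## 7 Conclusions and Open Problems

Unless NP ⊆ coNP/poly, TSP has no polynomial kernel w.r.t. the feedback vertex set number, and combs are the only obstacle to such kernels among minor-closed classes.

Our exponent is $2^{O(d^3)}$ for elimination distance $d$, and we do not know its correct order of growth. It would also be interesting to classify the classes that are only closed under subgraphs.

Our kernels rely on the fact that a tour visits the whole modulator. They do not extend to Subset TSP, which is already hard w.r.t. distance to cycles [1]. The questions of [1] about Subset TSP and Waypoint Routing with components of constant size are not addressed here.

## References

1. V. Blažej, P. Choudhary, D. Knop, Š. Schierreich, O. Suchý, T. Valla. On polynomial kernels for Traveling Salesperson Problem and its generalizations. ESA 2022. arXiv:2207.01109.
2. V. Blažej, A. E. Feldmann, F. Fioravantes, P. Rzążewski, O. Suchý. Parameterized complexity of Directed Traveling Salesman Problem. ISAAC 2025. arXiv:2506.22127.
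3. H. L. Bodlaender, B. M. P. Jansen, S. Kratsch. Kernel bounds for path and cycle problems. *Theoretical Computer Science*, 2013. arXiv:1106.4141.
4. M. Bougeret, B. M. P. Jansen, I. Sau. Bridge-depth characterizes which minor-closed structural parameterizations of Vertex Cover admit a polynomial kernel. *SIAM Journal on Discrete Mathematics*, 2022.
5. M. Bougeret, I. Sau. How much does a treedepth modulator help to obtain polynomial kernels beyond sparse graphs? *Algorithmica*, 2019.
6. J. Bulian, A. Dawar. Graph isomorphism parameterized by elimination distance to bounded degree. *Algorithmica*, 2016.
7. M. Cygan, S. Kratsch, J. Nederlof. Fast Hamiltonicity checking via bases of perfect matchings. *Journal of the ACM*, 2018.
8. D. Dekker, B. M. P. Jansen. Kernelization for Feedback Vertex Set via elimination distance to a forest. arXiv:2206.04387.
9. M. Dom, D. Lokshtanov, S. Saurabh. Kernelization lower bounds through colors and IDs. *ACM Transactions on Algorithms*, 2014.
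10. A. Frank, É. Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. *Combinatorica*, 1987.
11. D. Hermelin, S. Kratsch, K. Sołtys, M. Wahlström, X. Wu. A completeness theory for polynomial (Turing) kernelization. *Algorithmica*, 2015.
12. I. Mannens, J. Nederlof, C. Swennenhuis, K. Szilágyi. On the parameterized complexity of the Connected Flow and Many Visits TSP problem. WG 2021.
13. Š. Schierreich, O. Suchý. Waypoint routing on bounded treewidth graphs. *Information Processing Letters*, 2022.
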